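# Complementarity and sorting under unobserved tastes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical studies of matching markets connect complementarity to positive sorting through Becker's theorem. The models they estimate add idiosyncratic tastes, and the connection is known to survive for logit tastes and in two-by-two markets. We determine what it requires of a taste distribution in general. With at least three types on each side, men's tastes guarantee that a supermodular surplus yields positively quadrant dependent matching, whatever women's tastes, if and only if they are multinomial logit. This remains true when women's tastes are restricted to be i.i.d. With i.i.d. normal tastes on both sides, a strictly supermodular surplus can make the top types match less often than at random, and can make the rank correlation of partners negative. We also characterize when odds ratios reveal the signs of complementarities.

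## 1. Introduction

Complementarity is the standard explanation for why similar people match. If the joint surplus is supermodular and utility is transferable, higher types pair with higher types (Becker, 1973). Since observed sorting is imperfect, applied work uses *separable* models, in which each person also has idiosyncratic tastes over partner types (Choo and Siow, 2006; Chiappori, Salanié and Weiss, 2017; Galichon and Salanié, 2022). When these tastes are independent of a person's own type, one might expect them to blur Becker's prediction without reversing it. Is that so?

Existing results cover special cases. With logit tastes on both sides, supermodularity makes every local log odds ratio nonnegative, which Siow (2015) uses to test Becker's theory. Graham (2011, 2013) shows that i.i.d. tastes identify the signs of certain complementarities; in a two-by-two market, the sign is that of the log odds ratio. Fox (2018) and Gualdani and Sinha (2023) bound the surplus under nonparametric restrictions on tastes. Chiappori, Nguyen and Salanié (2026) study departures from separability. To our knowledge, it has remained open whether supermodularity implies positive sorting in larger markets without logit, even under i.i.d. tastes.

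This paper answers that question. We ask only for a weak form of Becker's prediction, which we call the *Becker property*:

> **[BP]** For every supermodular surplus and every distribution of types, partners' types are positively quadrant dependent.

Positive quadrant dependence means that increasing functions of the two partners' types are never negatively correlated (Lehmann, 1966). It is the order in which Anderson and Smith (2024) measure sorting. We treat [BP] as a restriction on the unknown taste distribution. Because it must hold for all surpluses, it forces the utility gap between two partner types to be invariant to the shares of all other types. These invariance conditions have a single family of solutions.

This paper makes three contributions. First, we characterize the taste distributions that guarantee [BP]. Logit tastes on *one* side suffice, with arbitrary tastes on the other. With at least three types per side, nothing else does: for any other distribution on one side, some i.i.d. distribution on the other violates [BP].

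Second, we show that [BP] fails in standard models. It fails with i.i.d. standard normal tastes on both sides and three types per side, the smallest size at which failure is possible. With more types, or with nested logit tastes, partners' ranks can be negatively correlated.

Third, we find the exact scope of the sign rule for odds ratios. It holds if and only if each side has logit tastes or faces only two partner types.

Section 2 gives the model and the main result. Section 3 applies it to common specifications. Section 4 allows for singles, and Section 5 concludes. Proofs are in the appendix.

## 2. Complementarity and sorting with unobserved tastes

Men have types $x\in\{1,\dots,I\}$ with masses $n_x>0$, and women have types $y\in\{1,\dots,J\}$ with masses $m_y>0$. Each side has total mass one, and everyone matches. A man draws tastes $\varepsilon\in\mathbb R^J$ from $P$, and a woman draws $\eta\in\mathbb R^I$ from $Q$. Tastes have finite means and are independent of own type. A match produces $\Phi_{xy}+\varepsilon_y+\eta_x$. The surplus $\Phi$ is *supermodular* if all
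$$D_{st}\equiv\Phi_{st}+\Phi_{s+1,t+1}-\Phi_{s,t+1}-\Phi_{s+1,t}$$
are nonnegative, and *strictly* so if all are positive.

A matching $\mu$ is a distribution of types $(X,Y)$ with margins $n$ and $m$. Write $r_x(y)=\mu_{xy}/n_x$ and $c_y(x)=\mu_{xy}/m_y$ for the partner distributions. Let
$$G(u)=\mathbb E\max_y(u_y+\varepsilon_y),\qquad H(v)=\mathbb E\max_x(v_x+\eta_x).$$
The subdifferential $\partial G(u)$ is the set of choice shares generated by optimal choice at mean utilities $u$, under all ways of breaking ties. Following Chiappori, Salanié and Weiss (2017) and Galichon and Salanié (2022), $\mu$ is an *equilibrium* if there are matrices $U,V$ with
$$U+V=\Phi,\qquad r_x\in\partial G(U_{x\cdot}),\qquad c_y\in\partial H(V_{\cdot y})\quad\text{for all }x,y. \tag{2.1}$$
Adding $a_x+b_y$ to $\Phi_{xy}$ does not change the equilibria.

**Definition 1.** A matching is *positively quadrant dependent* (PQD) if $\Pr(X>s,Y>t)\ge\Pr(X>s)\Pr(Y>t)$ for all $s,t$. It is *monotone for women* if $c_y$ increases with $y$ in first-order stochastic dominance.

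Monotonicity implies PQD, and so does its analogue for men.

### 2.1. Core intuition

Take $I=J=3$. Suppose men are indifferent between women of types 1 and 2, and women between men of types 1 and 3:
$$\varepsilon=(0,0,\xi),\qquad \eta=(0,\zeta,0).$$
Here $\xi$ and $\zeta$ have a common, everywhere positive density. Define the increasing function $h$ by $\Pr(h(p)+\xi>0)=p$. Set $\alpha=h(9/10)$, $\beta=h(10/11)$, $\gamma=h(1/3)$ and $K=\beta-\gamma>0$. With men in rows, let
$$\mu=\frac1{991}\begin{pmatrix}2&0&18\\1&80&810\\0&8&72\end{pmatrix},\quad
U=\begin{pmatrix}0&0&\alpha\\0&0&\beta\\-K&0&\alpha\end{pmatrix},\quad
V=\begin{pmatrix}0&0&0\\\gamma&\beta&\alpha\\0&0&0\end{pmatrix}. \tag{2.2}$$

The three types of men choose $y=3$ with probabilities $9/10$, $10/11$ and $9/10$. The three types of women choose $x=2$ with probabilities $1/3$, $10/11$ and $9/10$. The remaining entries of $\mu$ only break ties. Thus $\mu$ is an equilibrium for $\Phi=U+V$.

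This surplus is supermodular, with $D_{11}=K$ and all other $D_{st}=0$. Yet $\Pr(Y=3\mid X=3)=9/10<900/991=\Pr(Y=3)$, so $\mu$ is not PQD.

The reason is that the complementarity draws type-1 men toward women of type 1, and hence toward the bloc $\{1,2\}$. Women regard men of types 1 and 3 as interchangeable. These men therefore face the same terms when choosing between that bloc and type 3, and type-3 men are pulled down along with type-1 men. This is a two-sided version of Debreu's (1960) example of close substitutes. Our main result shows that *any* departure from logit substitution can be exploited in a similar way.

### 2.2. General characterization

Call a taste distribution *regular* if it has an everywhere positive density. For regular $P$, the map $\nabla G$ is a homeomorphism from $\mathbb R^J$ modulo constants onto the open simplex (Rockafellar, 1970, Theorem 26.5; Norets and Takahashi, 2013). Let $\psi$ be its inverse, extended to positive vectors by normalizing them. Define the *utility gaps*
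$$\delta_t(q)=\psi_t(q)-\psi_{t+1}(q),$$
and define $\delta^Q_s$ analogously for women. We say $P$ is *logit* if $\nabla G(u)_y\propto\exp\{(u_y+d_y)/\sigma\}$ for some $\sigma>0$ and $d\in\mathbb R^J$.

If $P$ is regular, the equilibrium is unique and positive (Lemma A.1). If $Q$ is also regular, every positive $\mu$ is the equilibrium of a surplus obtained by inverting its rows and columns, as in Galichon and Salanié (2022). That surplus satisfies
$$D_{st}=\delta_t(r_s)-\delta_t(r_{s+1})+\delta^Q_s(c_t)-\delta^Q_s(c_{t+1}). \tag{2.3}$$

**Theorem 1.** *Let $P$ be regular, and fix $I\ge3$ and $J\ge3$. The following are equivalent:*

1. *$P$ is logit.*
2. *For every regular $Q$, all margins and every supermodular $\Phi$, the equilibrium is monotone for women.*
3. *For every regular $Q$, all margins and every supermodular $\Phi$, the equilibrium is PQD.*
4. *For every regular $Q$ with i.i.d. components, all margins and every strictly supermodular $\Phi$, the equilibrium is PQD.*

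*If instead $I=2$ or $J=2$, then [BP] holds for all regular $P$ and $Q$.*

The step from (1) to (2) removes the logit assumption on one side of the market. Women's tastes may be probit, mixed logit, or correlated across types in any way.

The step from (4) to (1) is the converse. It places no independence or symmetry assumption on $P$. From any dependence of $\delta_t$ on the share of a third type, its proof constructs a market that violates PQD.

**Remark 1 (What always survives).** Random matching maximizes the two taste terms in the objective (A.1), by concavity. Hence $\sum\mu_{xy}\Phi_{xy}\ge\sum n_xm_y\Phi_{xy}$ for any tastes. This single inequality does not deliver PQD, as (2.2) shows.

## 3. Theoretical applications and examples

### 3.1. Reversed sorting under probit and nested logit

The converse in Theorem 1 tailors women's tastes to men's. The next result fixes both at textbook specifications. The *rank* of a type is the mass of lower types plus half its own mass.

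**Theorem 2.** *In each case below, there are margins and a strictly supermodular surplus whose equilibrium has the stated property.*

1. *Tastes are i.i.d. standard normal on both sides and $I=J=3$. Then $\mu_{33}<n_3m_3$.*
2. *Tastes are i.i.d. standard normal on both sides and $I=J=2N+1$, for any sufficiently large $N$. Then partners' ranks are negatively correlated.*
3. *$I=J=3$ and tastes are nested logit with a sufficiently small dissimilarity parameter. Men's nest is $\{1,2\}$ and women's nest is $\{1,3\}$. Then partners' ranks are negatively correlated.*

Independent normal tastes have no nests, but two features of them play the same role. Two rare types are much closer substitutes than their shares suggest, which drives (1). The best draw among many similar types is nearly deterministic, which reproduces (2.2) and drives (2). These examples are chosen to be easy to verify, and their violations are numerically small.

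### 3.2. The limits of odds ratios

Say that the *sign rule* holds if, for all margins, all $\Phi$, and all $x<x'$ and $y<y'$,
$$\operatorname{sign}\,(\Phi_{xy}+\Phi_{x'y'}-\Phi_{xy'}-\Phi_{x'y})=\operatorname{sign}\,\log\frac{\mu_{xy}\mu_{x'y'}}{\mu_{xy'}\mu_{x'y}}.$$
For this stronger requirement we can classify every pair of taste distributions.

**Theorem 3.** *Let $P$ and $Q$ be regular.*

1. *The sign rule holds if and only if both (a) $P$ is logit or $J=2$, and (b) $Q$ is logit or $I=2$.*
2. *Suppose $I=2$, $J\ge3$ and $P$ is exchangeable. The equilibrium is monotone for women for all margins and all supermodular $\Phi$ if and only if $P$ is logit.*

Part (1) recovers the logit and two-by-two results of Siow and Graham, and supplies their converse. With at least three alternatives, i.i.d. tastes are logit only if they are Gumbel (Yellott, 1977). So any other regular i.i.d. distribution breaks both the sign rule and monotonicity in some two-by-three market, whatever the other side's tastes.

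## 4. Extension: Singles

Suppose agents may stay single, and a man facing mean utilities $u$ has expected utility $\chi(G(u))$, where $0<\chi'<1$. Suppose the same of women. This covers the Choo–Siow model, nested logit with singlehood in its own nest, and models in which agents enter before learning their tastes over partners.

For regular tastes, a type-$x$ man then chooses $y$ with probability $\chi'(G(U_{x\cdot}))\nabla G(U_{x\cdot})_y$. His shares conditional on marrying are $\nabla G(U_{x\cdot})$. The married couples in any equilibrium therefore satisfy (2.1) for their own margins.

Conversely, any solution of (2.1) describes the married couples of a market with $n_x/\chi'(G(U_{x\cdot}))$ men of type $x$, and similarly for women. Theorems 1–3 thus apply to the distribution of couples in these models.

## 5. Conclusion

In separable models, the link from complementarity to sorting is an assumption about substitution. Logit tastes on one side preserve it. With three or more types per side, no other distribution preserves it regardless of the other side, and probit tastes can reverse it. A test of Becker's theory based on sorting is therefore also a test of the taste specification.

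One finer question remains. We do not classify the individual pairs $(P,Q)$, neither of them logit, that satisfy [BP].

## Appendix A. Preliminaries

On the simplex, let $\mathcal E_P(q)=\inf_u\{G(u)-u'q\}$, and define $\mathcal E_Q$ from $H$. Following Galichon and Salanié (2022), let
$$W(\mu)=\sum_{x,y}\mu_{xy}\Phi_{xy}+\sum_xn_x\mathcal E_P(r_x)+\sum_ym_y\mathcal E_Q(c_y). \tag{A.1}$$

**Lemma A.1.** *Fix the margins.*

1. *If $(\mu,U,V)$ satisfies (2.1), then $\mu$ maximizes $W$, and every maximizer satisfies (2.1) with the same $U,V$.*
2. *If $P$ is regular, there is exactly one equilibrium, and it is positive.*
3. *Suppose $\Phi^k\to\Phi$, and $G^k\to G$ and $H^k\to H$ uniformly up to additive constants. If the limit market has a unique equilibrium, the equilibria of the $k$th market converge to it.*

*Proof.* The function $\mathcal E_P$ is concave and upper semicontinuous, and lies between $\min_y\mathbb E\varepsilon_y$ and $G(0)$. It is therefore continuous on the simplex (Rockafellar, 1970, Theorem 10.2).

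(1) Every matching $\nu$ satisfies $W(\nu)\le\sum n_xG(U_{x\cdot})+\sum m_yH(V_{\cdot y})$. Equality holds exactly when $\nu$ satisfies the inclusions in (2.1).

(2) A maximizer exists by continuity. Since $\nabla G$ is always positive, $\mathcal E_P$ has no supergradient on the boundary of the simplex. Its derivative from the boundary toward the interior is thus $+\infty$ (Rockafellar, 1970, Theorem 23.3). Moving toward random matching improves on any matching with a zero cell, so maximizers are positive. Differentiability of $G$ makes $\mathcal E_P$ strictly concave on the open simplex, which gives uniqueness.

The first-order condition gives $U,V$ satisfying the inclusions in (2.1), with $\Phi-U-V$ orthogonal to all matrices whose rows and columns sum to zero. This difference has the form $a_x+b_y$ and can be absorbed into $U$ and $V$.

(3) The objectives converge uniformly, up to constants, on a compact set. By (1), the limit has a unique maximizer. ∎

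To apply part (3), note that $|G-\tilde G|\le\mathbb E\max_y|\varepsilon_y-\tilde\varepsilon_y|$ under any coupling of two taste vectors.

**Lemma A.2.** *If $P$ is regular, $\delta_t(q)$ is strictly increasing in $q_t$.*

*Proof.* Raise $q_t$. After normalization, every other share strictly falls. If alternative $y$ has a largest increase in mean utility, everyone who chose $y$ still does, so its share cannot fall. Hence $t$ alone has the largest increase. ∎

The next lemma is a version of the classical link between independence of irrelevant alternatives and logit (Luce, 1959).

**Lemma A.3.** *Let $P$ be regular and $J\ge3$. If each $\delta_t(q)$ depends only on $q_t/q_{t+1}$, then $P$ is logit.*

*Proof.* Write $\delta_t=f_t(\log(q_t/q_{t+1}))$, with $f_t$ continuous. In the coordinates $C_t=q_1+\dots+q_t$, we have $\delta_t=-\partial\mathcal E_P/\partial C_t$.

Vary only $(C_t,C_{t+1})$, for some $t\le J-2$. Then $(a,b)=(\log(q_t/q_{t+1}),\log(q_{t+1}/q_{t+2}))$ are smooth coordinates that range over $\mathbb R^2$. Equality of mixed partial derivatives, in the sense of distributions, gives
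$$-f_t'(a)/q_{t+1}=-f_{t+1}'(b)/q_{t+1}.$$
So all the $f_t'$ equal one constant $\sigma$, which is positive by Lemma A.2. Thus $\psi_y(q)=\sigma\log q_y-d_y$ up to a common term, for some $d$. ∎

## Appendix B. Proofs of key results

### Proof of Theorem 1: sufficiency

If $P$ is logit or $J=2$, then for $y<y'$ there is a strictly increasing function $f$ with
$$U_{xy'}-U_{xy}=f(\mu_{xy'}/\mu_{xy})\quad\text{for all }x. \tag{B.1}$$
For $J=2$ this follows from Lemma A.2. Define
$$g(x)=\Phi_{xy'}-\Phi_{xy},\qquad d(x)=c_{y'}(x)-c_y(x),\qquad \ell(x)=f(\mu_{xy'}/\mu_{xy})-f(m_{y'}/m_y).$$
Then $g$ is nondecreasing, $\ell(x)$ has the sign of $d(x)$, and $V_{xy'}-V_{xy}$ equals $g(x)-\ell(x)$ up to a constant.

Fix $s$. Let $S=\{x>s\}$ and $T=\{x:g(x)-\ell(x)>g(s)\}$. Moving from $V_{\cdot y}$ to $V_{\cdot y'}$ raises every alternative in $T$ by more than every alternative outside it. A woman who chose from $T$ still does, so $d(T)\ge0$.

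On $S\setminus T$ we have $\ell\ge g-g(s)\ge0$. On $T\setminus S$ we have $\ell<g-g(s)\le0$. Therefore
$$d(S)=d(T)+d(S\setminus T)-d(T\setminus S)\ge0.$$

This proves (1)⇒(2) and the claim for $J=2$. The claim for $I=2$ follows by exchanging the two sides. The implications (2)⇒(3)⇒(4) are immediate. ∎

### Proof of Theorem 1: necessity

Assume (4), and let $\omega=2^{-I-2}$.

**Step 1: a forbidden configuration.** We claim that there are no $1\le k<t\le J-1$ and positive vectors $q,q'$ with both of the following properties.

- (i) $q'_y/q_y$ equals $\kappa$ for $y\le k$, equals $\lambda$ for $y=t$, and equals $1$ otherwise, where $0<|\kappa-1|<\omega$ and $0<1-\lambda<\omega$.
- (ii) $\psi(q')-\psi(q)$ is constant on $\{t,\dots,J\}$.

Suppose they exist. We build a market that violates PQD.

*Women's tastes.* Let $(e,o)=(1,2)$ if $\kappa>1$, and $(e,o)=(2,1)$ if $\kappa<1$. Let $\xi_1,\dots,\xi_I$ be i.i.d., taking the values $0,1,4$ with probabilities $(1-w)/2,\ (1-w)/2,\ w$. Set
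$$v_e=1,\qquad v_o=-2,\qquad v_3=0,\qquad v_x=-1/x\ \ (x\ge4).$$
Call $v_x+\xi_x$ the *score* of type $x$. The possible scores are $\{1,2,5\}$ for $e$, $\{-2,-1,2\}$ for $o$, and $\{0,1,4\}$ for type 3. All other types have noninteger scores, distinct across types.

For $0<w<1$, each type is the unique top scorer with positive probability. Only two ties for the top score can occur:

- $e$ ties with $3$, at score 1, with probability $\pi=(1-w)^I/4$;
- $1$ ties with $2$, at score 2, with probability $p=w(1-w)^{I-1}/2$.

The *default rule* picks a top scorer, breaking the first tie for $e$ and the second for type 2. Let $a$ and $b$ be the resulting shares of $e$ and $3$.

At $w=0$ we have $p=0$ and $a=1$. At $w=1/2$ we have $p=2\omega$. By continuity, we can fix $w\in(0,1/2)$ with $p=|\kappa-1|a$. Then $\pi\ge\omega$.

*The matching.* Define $c_y$ by the default rule, with two changes.

- For $y\le k$, break the second tie for type 1. The share of $e$ becomes $\kappa a$, in both cases for $(e,o)$.
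- For $y=t$, move a mass $z=ab(1-\lambda)/(b+\lambda a)$ of the first tie to type 3. This is feasible because $0<z\le1-\lambda<\pi$. It gives $(a-z)/(b+z)=\lambda a/b$.

Every $c_y$ is positive, and $c_y(e)/c_y(3)=(a/b)\,q'_y/q_y$. Let $m_y\propto q_y/c_y(3)$ and $\mu_{xy}=m_yc_y(x)$, and let $n$ be the row sums. Row 3 of $\mu$ is proportional to $q$, and row $e$ is proportional to $q'$.

Set $U_{x\cdot}=\psi(r_x)$. By (ii), we can choose the additive constants so that $U_{ey}=U_{3y}$ for all $y\ge t$.

*The surplus.* Take $B>\max_{x,x',y}|U_{xy}-U_{x'y}|$. Let $K_y=3B$ for $y\le k$, $K_y=B$ for $k<y<t$, and $K_y=0$ for $y\ge t$. Let $\theta_x=0$ for $x\ne o$, and choose $\theta_o$ so that $\theta_2-\theta_1=2B$. For $\Lambda>0$, put
$$\eta=\Lambda\xi,\qquad \Phi_{xy}=\Lambda v_x+\theta_x-xK_y,\qquad V=\Phi-U.$$
The surplus is supermodular because $K_y$ is nonincreasing. For large $\Lambda$, every woman chooses a top scorer, so it remains to check the two ties.

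- In the first tie, the advantage of $e$ over $3$ is $(3-e)K_y-(U_{ey}-U_{3y})$. This is positive for $y<t$ and zero for $y\ge t$.
- In the second tie, the advantage of $1$ over $2$ is $K_y-2B-(U_{1y}-U_{2y})$. This is positive for $y\le k$ and negative for $y>k$.

Each $c_y$ therefore results from optimal choice, and $\mu$ is the equilibrium.

Now $\Pr(X>2\mid Y=y)$ is the same for all $y\ne t$, and is larger by $z$ at $y=t$. Hence
$$\Pr(X>2,Y>t)<\Pr(X>2)\Pr(Y>t).$$
Add small i.i.d. normal noise to the components of $\eta$, and a small positive multiple of $xy$ to $\Phi_{xy}$. By Lemma A.1, the strict inequality persists. This contradicts (4).

**Step 2: $\delta_t$ does not depend on $q_1,\dots,q_{t-1}$.** We use downward induction on $t$, starting from $t=J-1$. Suppose the statement holds for all larger indices but fails at $t$.

Then, for some $k<t$, the gap $\delta_t$ changes when the first $k$ coordinates are multiplied by a common factor. Indeed, these operations generate all rescalings of the first $t-1$ coordinates. So there is a compact path $q(s)$, obtained by multiplying the first $k$ coordinates of some vector by $\exp(s)$, along which $\delta_t$ is not constant.

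By Lemma A.2 and compactness, there is $\rho>0$ with the following property. At every point of the path, multiplying coordinate $t$ by $\exp(\omega/2)$ raises $\delta_t$ by at least $\rho$, and multiplying it by $\exp(-\omega/2)$ lowers $\delta_t$ by at least $\rho$.

Subdividing the path, we find $s,s'$ with $0<|s-s'|<\omega/2$ and $0<|\delta_t(q(s'))-\delta_t(q(s))|<\rho$. By the intermediate value theorem, we can multiply coordinate $t$ of $q(s')$ by some $\lambda\ne1$, with $|\log\lambda|<\omega/2$, to obtain $q'$ with $\delta_t(q')=\delta_t(q(s))$.

Let $q=q(s)$. The two vectors agree in all coordinates above $t$. By the induction hypothesis, their gaps with indices above $t$ also agree, so (ii) holds. After interchanging $q$ and $q'$ if $\lambda>1$, (i) holds too. This contradicts Step 1.

**Step 3: conclusion.** Reversing the order of types on both sides preserves supermodularity, PQD and the i.i.d. property. Step 2, applied to the reversed $P$, shows that $\delta_t$ does not depend on $q_{t+2},\dots,q_J$ either. Being homogeneous of degree zero, it depends only on $q_t/q_{t+1}$. Lemma A.3 gives (1). ∎

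### Proof of Theorem 2(1)

Let $\mathcal N$ be the standard normal distribution function. At utilities $\psi(q)$, a man prefers 2 to 3 with probability $\mathcal N(\delta_2(q)/\sqrt2)$. For $q$ in the open simplex, it follows that
$$q_2\le\mathcal N(\delta_2(q)/\sqrt2)\le q_1+q_2. \tag{B.2}$$

Define $\delta^\circ(q)=\sqrt2\,\mathcal N^{-1}(q_2/(q_2+q_3))$. If $\delta_2=\delta^\circ$ everywhere, symmetry and Lemma A.3 would make $\delta^\circ$ affine in $\log(q_2/q_3)$, which it is not. Swapping coordinates 2 and 3 changes the sign of both functions. Hence there is $q^*$ in the open simplex with $\delta_2(q^*)>\delta^\circ(q^*)$.

Let $K\to\infty$ and $b=K^{-2}$. Let $p$ be the common share of alternatives 1 and 3 at $v^0=(-K,0,-K)$. For large $K$,
$$e^{-K^2}\le\tfrac14(1-\mathcal N(K))\le p\le1-\mathcal N(K/\sqrt2)\le e^{-K^2/4}.$$

Moving one coordinate of $v^0$ by $\alpha$, with $|\alpha|\le b$, changes each of these two shares to
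$$p\,(1+O(K|\alpha|))+O(p^4). \tag{B.3}$$
To see this, view the move as a shift in one normal taste $\eta_x$. The likelihood ratio is $1+O(K|\alpha|)$ on $\{|\eta_x|\le3K\}$. The complement has probability at most $e^{-4K^2}\le p^4$ under both laws.

For $\tau$ and $L$ to be chosen, set
$$V_{\cdot1}=(0,0,-L),\qquad V_{\cdot2}=(-K-b,0,-K),\qquad V_{\cdot3}=(-K,0,-K+\tau).$$
Let $c_y=\nabla H(V_{\cdot y})$, $m\propto(2pq_1^*,\,q_2^*,\,q_3^*)$ and $\mu_{xy}=m_yc_y(x)$. With $U_{x\cdot}=\psi(r_x)$, this matching is the equilibrium for $\Phi=U+V$.

*Choice of $\tau$.* Counting the women who switch from 1 to 3 between $v^0$ and $V_{\cdot2}$ gives
$$c_2(3)-p=\int\mathcal N'(z)\,[\mathcal N(z+b)-\mathcal N(z)]\,\mathcal N(z-K)\,dz\ge e^{-K^2/3-O(K)}\ge p^2e^{K^2/6-O(K)}.$$
The first inequality restricts the integral to $[K/3,K/3+1]$. We choose $\tau$ so that
$$c_3(3)=\frac{m_2}{2m_1+m_2}\,c_2(3)=(1-O(p))\,c_2(3). \tag{B.4}$$
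At $\tau=Kp$, the left side is $p+O(K^2p^2)$ by (B.3), which is too small. At $\tau=b$, it exceeds $c_2(3)$, which is too large. So a solution $\tau\in(Kp,b)$ exists.

*The rows.* Take $L$ large enough that $c_1(3)\le p$. By (B.3), each of $c_2(1),c_2(3),c_3(1),c_3(3)$ equals $p(1+o(1))$. Since $c_1(1)\to1/2$, we get $r_1\to q^*$.

By (B.4), both $r_2$ and $r_3$ are proportional to vectors of the form $(O(p),\,q_2^*+O(p),\,q_3^*+O(p))$, uniformly in such $L$. By (B.2), $\delta_2(r_2)$ and $\delta_2(r_3)$ both equal $\delta^\circ(q^*)+O(p)$. Also $\delta_1(r_2)<0$ and $\delta_1(r_3)<0$, because under exchangeability a smaller share means a smaller mean utility.

*Supermodularity.* By (2.3),
$$\begin{aligned}
D_{11}&=\delta_1(r_1)-\delta_1(r_2)+K+b, &\qquad D_{12}&=\delta_2(r_1)-\delta_2(r_2)-b,\\
D_{21}&=\delta_1(r_2)-\delta_1(r_3)+L-K, &\qquad D_{22}&=\delta_2(r_2)-\delta_2(r_3)+\tau.
\end{aligned}$$
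As $K\to\infty$, we have $D_{11}\to\infty$, $D_{12}\to\delta_2(q^*)-\delta^\circ(q^*)>0$, and $D_{22}\ge Kp-O(p)>0$. Fix a large $K$ and let $L\to\infty$. Then $r_2$ converges to a positive vector, so $D_{21}\to\infty$. Thus $\Phi$ is strictly supermodular for suitable $K$ and $L$.

Finally, (B.4) gives
$$\Pr(X=3\mid Y\le2)\ge\frac{m_2\,c_2(3)}{m_1+m_2}>c_3(3)=\Pr(X=3\mid Y=3),$$
so $\mu_{33}<n_3m_3$. ∎

### Proof of Theorem 2(2) and (3)

We start from the market in (2.2). Its equilibrium is unique. By Lemma A.1(1), any equilibrium is supported by the same $U,V$. This fixes the third column and the second row, and forces $\mu_{31}=0$. The margins determine the rest.

Up to a positive factor, the centered ranks are $(-971,-60,911)$ for men and $(-988,-897,91)$ for women. Multiplying the integer table in (2.2) by women's ranks gives $(-338,962,-624)$. The rank covariance therefore has the sign of
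$$971\cdot338-60\cdot962-911\cdot624=-297{,}986<0.$$

For (3), take $\xi$ and $\zeta$ standard logistic, so that $G(u)=\log(e^{\max(u_1,u_2)}+e^{u_3})$. Nested logit with dissimilarity parameter $\lambda$ has, up to a constant,
$$G_\lambda(u)=\log\big[(e^{u_1/\lambda}+e^{u_2/\lambda})^\lambda+e^{u_3}\big].$$
This is within $\lambda\log2$ of $G$, and the same holds for women. By Lemma A.1(3), the covariance is negative for small $\lambda$.

For (2), take $\xi$ and $\zeta$ standard normal, and call the three original types *classes*. Split each of men's classes 1 and 3, and women's classes 1 and 2, into $N$ consecutive types of equal mass. Keep $\Phi$ constant on each pair of classes, and give all types i.i.d. standard normal tastes.

Consider the three-by-three market in which the taste for a class is the maximum of the tastes for its types. Extend its equilibrium $U,V$ to be constant within classes. By symmetry, each agent's choice within a class is uniform. Spreading each cell uniformly therefore gives the unique equilibrium of the large market. The two markets have the same rank covariance, because the average rank within a class is the rank of that class.

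The maximum $M_N$ of $N$ standard normals satisfies $\mathbb E|M_N-\mathbb EM_N|\to0$ (see, e.g., Boucheron and Thomas, 2012). Subtracting $\mathbb EM_N$ from the taste for a split class does not affect the equilibrium. The class-level tastes then converge in mean to $(0,0,\xi)$ and $(0,\zeta,0)$. By Lemma A.1(3), the covariance is negative for large $N$.

In both cases, adding a small positive multiple of $xy$ makes the surplus strictly supermodular and preserves the sign. ∎

### Proof of Theorem 3

(1) Under (a), equation (B.1) shows that each double difference of $U$ has the sign of the corresponding log odds ratio. Under (b), so does each double difference of $V$. Their sum has the same sign.

Conversely, suppose $J\ge3$ and $P$ is not logit. By Lemma A.3, there are $t$ and positive vectors $q,q'$ with $q_t/q_{t+1}=q'_t/q'_{t+1}$ and $\delta_t(q)\ne\delta_t(q')$. Let $\mu$ have its first row proportional to $q$ and all other rows proportional to $q'$.

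Then $c_t=c_{t+1}$, so the odds ratio for rows $1,2$ and columns $t,t+1$ equals one. But (2.3) gives $D_{1t}=\delta_t(q)-\delta_t(q')\ne0$, so the sign rule fails. The argument for $Q$ is symmetric.

(2) The sufficiency proof for Theorem 1 applies with $I=2$. If $P$ is not logit, take the matching just constructed and let $g(y)=\Phi_{2y}-\Phi_{1y}$. Then $g(t)\ne g(t+1)$, while $c_t(2)=c_{t+1}(2)$.

Perturb $\mu$ slightly so that, of these two columns, the one with the larger $g$ has the strictly smaller $c_y(2)$. The ordering of $g(t)$ and $g(t+1)$ persists, because (2.3) is continuous in $\mu$. Now relabel women's types so that $g$ is nondecreasing. This leaves the exchangeable distribution $P$ unchanged and makes $\Phi$ supermodular, but the equilibrium is not monotone for women. ∎
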